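# Complete reducibility of generic tensor products in characteristic p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruber and Mancini proved that a tensor product of two simple modules for a simple algebraic group is completely reducible if one highest weight is "reflection small" with respect to the other. We prove the converse for every simple group, for restricted weights, provided that just one of the two weights lies at distance more than 16h from the lower walls of its alcove. Here h is the Coxeter number. The other weight is arbitrary, and either weight may be p-singular. This decides complete reducibility for all but a proportion O(p⁻²) of restricted pairs. Under a similar hypothesis we also classify the multiplicity-free tensor products.

## 1. Introduction

Let $G$ be a simply connected simple algebraic group over an algebraically closed field of characteristic $p>0$. It has root system $\Phi$, Weyl group $W$, rank $r$, Coxeter number $h$ and highest root $\theta$. Write $L(\lambda)$ for the simple module of highest weight $\lambda$. We ask when $L(\lambda)\otimes L(\mu)$ is completely reducible, and when it is multiplicity free.

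Put $x_\beta=\langle x,\beta^\vee\rangle$. For a weight $\lambda$ and a root $\beta>0$, define integers by

$$(\lambda+\rho)_\beta=p\,k_\beta(\lambda)+a_\beta(\lambda),\qquad 1\le a_\beta(\lambda)\le p,\qquad d_\beta(\lambda)=p-a_\beta(\lambda).$$

The $k_\beta(\lambda)$ determine the *alcove of $\lambda$*, the alcove whose upper closure contains $\lambda$. We call $\beta$ a *lower wall* of this alcove if $(x+\rho)_\beta=pk_\beta(\lambda)$ is one of its walls. We call $\beta$ an *upper wall* if $(x+\rho)_\beta=pk_\beta(\lambda)+p$ is one.

Following [GM], a dominant weight $\mu$ is **reflection small** with respect to $\lambda$ if

$$(w\mu)_\beta\le d_\beta(\lambda)\quad\text{for all }w\in W\text{ and all upper walls }\beta\text{ of the alcove of }\lambda .$$

For simply laced $\Phi$ this is the single inequality $\mu_\theta\le\min_{\beta>0}d_\beta(\lambda)$.

### Previous results

- Serre [Ser] proved complete reducibility when the factors are small compared with $p$.
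- Brundan and Kleshchev [BK] treated products with the natural module of $\mathrm{GL}_n$.
- Gruber [G1] reduced complete reducibility to restricted weights. He showed that a completely reducible product of restricted simple modules has only restricted composition factors, and he settled type $A$ for $p=2$.
- Gruber and Mancini [GM, Theorem 2.14] proved that reflection smallness implies complete reducibility, and gave the decomposition in that case. They answered both questions for $\mathrm{SL}_3$ and $\mathrm{Sp}_4$, extending [M].
- In characteristic zero, Stembridge [St] classified the multiplicity-free products.

To my knowledge, no converse to the Gruber–Mancini theorem was known for $G_2$ or in rank at least three.

### New results

Put
$$\operatorname{depth}\lambda=\min_{\beta>0}a_\beta(\lambda),$$
and call $\lambda$ **deep** if $\operatorname{depth}\lambda>16h$. Only lower walls matter here, so a deep weight may be $p$-singular.

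**Theorem A.** *Let $\lambda,\mu$ be restricted weights, at least one of them deep. Then $L(\lambda)\otimes L(\mu)$ is completely reducible if and only if one of the two weights is reflection small with respect to the other.*

**Theorem B.** *There is a computable constant $N(\Phi)$, independent of $p$, with the following property. Let $\lambda,\mu$ be restricted, with $\operatorname{depth}\lambda>N(\Phi)$. Then $L(\lambda)\otimes L(\mu)$ is multiplicity free if and only if one weight is reflection small with respect to the other and all weight spaces of $L(\mu)$ have dimension at most one.*

The last condition is explicit by [Sei, 6.1] and [ZS]. For $p\ge5$, the nonzero restricted weights satisfying it are, in Bourbaki's numbering:

- the minuscule weights;
- $a\varpi_1$, $a\varpi_r$ and $a\varpi_i+(p-1-a)\varpi_{i+1}$ in type $A_r$;
- $\varpi_1$ in types $B_r$ and $G_2$, and $\varpi_3$ in type $C_3$;
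- $\frac{p-1}2\varpi_r$ and $\varpi_{r-1}+\frac{p-3}2\varpi_r$ in type $C_r$.

By [G1, Theorem C] and [GM, Lemma 3.3], both theorems apply digit by digit to non-restricted weights. The following consequence has no depth hypothesis.

**Corollary C.** *Fix $\Phi$. The proportion of restricted pairs with completely reducible tensor product is $c_\Phi+O(1/p)$ for a constant $c_\Phi>0$. If $\Phi$ is simply laced, then*
$$c_\Phi=\frac{2\sum_C u(C)^{-r}-1}{M^2\binom{2r}{r}} .$$
*Here $C$ runs over the $M$ restricted alcoves, and $u(C)$ is the sum of the affine Dynkin marks of the upper walls of $C$.*

For $\mathrm{SL}_2$, $\mathrm{SL}_3$ and $\mathrm{SL}_4$ this gives $1/2$, $1/16$ and $7/2430$.

### Scope

I do not classify the pairs in which neither weight is deep. They form a proportion at most $(16h|\Phi^+|/p)^2$ of all restricted pairs, and they include every pair when $p\le16h$. The constant $16h$ is not optimised.

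Some hypothesis is necessary, as the exceptions in [GM] show. Those exceptions are all multiplicity free, but this fails in higher rank. For $\mathrm{SL}_5$ and $p\ge7$, take the partitions $\lambda=(a,1)$ and $\mu=(b,1)$ with $a,b\ge2$ and $a+b=p-3$. The product is polynomial of degree less than $p$. So it is completely reducible, and it contains $L(a+b-1,2,1)$ twice. Both weights lie in the bottom alcove and $(\lambda+\mu+\rho)_\theta=p+1$, so neither is reflection small with respect to the other.

### Outline

We construct maximal vectors from the inverse Shapovalov form (§3). Complete reducibility confines a large family of them to one alcove (§5). A walk along the edges of a weight polytope then forces one of the two weights into the bottom alcove (§6). A local argument gives the exact inequality (§7). No character formula for simple modules is used.

## 2. Notation and quoted results

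We write $\Delta(\lambda)$ and $\nabla(\lambda)$ for Weyl and induced modules, $v_\lambda$ for a highest weight vector, and $E[\gamma]$ for a weight space. A *maximal vector* is a nonzero weight vector fixed by the positive unipotent subgroup $U^+$. The algebra $U(\mathfrak n^-)$ is the ordinary enveloping algebra, which is a domain. Weights are ordered by dominance, and "regular" means $p$-regular.

Let $\Pi(\mu)$ be the set of weights of $\Delta(\mu)$. Its root strings are unbroken. For $\gamma\in\Pi(\mu)$ and a root $\eta$, put
$$q_\eta(\gamma)=\max\{q:\gamma+q\eta\in\Pi(\mu)\}.$$

**Roots.** The largest coefficient $n$ of a simple root in $\theta$ satisfies $n\le6$, $n<h$ and $rn\le2h$. In type $G_2$ we have $n=3$. For roots $\eta,\beta$ we have $|\eta_\beta|\le2$, or $|\eta_\beta|\le3$ in type $G_2$. For $\beta>0$ we have $1\le\rho_\beta\le h-1$. Finally,

$$\text{every coroot is at most twice any dominant coroot.}\tag{1}$$

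Indeed, the highest coroot minus the highest short coroot is zero or a short coroot.

**Alcoves.** Let $C$ be the alcove of $\lambda$. Its *wall functions* are $(x+\rho)_\alpha-pk_\alpha(\lambda)$ for lower walls $\alpha$, and $pk_\beta(\lambda)+p-(x+\rho)_\beta$ for upper walls $\beta$. They form a base of the affine root system over $\Phi^\vee$. We use three facts.

**(A1)** If $\alpha$ is a lower wall and $\beta$ an upper wall, then $\alpha_\beta\ge0$. Distinct upper walls $\beta,\beta'$ satisfy $\beta'_\beta\le0$.

**(A2)** If $\tau\in\overline C$ and all lower wall functions are at least $N>0$ at $\tau$, then $\operatorname{depth}\tau\ge N$.

Indeed, for $\xi>0$ the function $(x+\rho)_\xi-pk_\xi(\lambda)$ is a nonnegative integer combination of wall functions. Its linear part is a positive coroot, so a lower wall must occur.

**(A3)** If $\lambda$ is regular, $\beta$ is an upper wall, and $\eta>0$ has $\beta_\eta<0$, then
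$$a_\eta(\lambda)=|\beta_\eta|\,d_\beta(\lambda)+a_{s_\beta\eta}(\lambda).$$

Indeed, the reflection $\lambda+d_\beta(\lambda)\beta$ of $\lambda$ lies in the adjacent alcove, so it has the same value of $k_\eta$.

**Representations.** We quote four results.

**(Q1)** If $\mu$ is restricted, then $L(\mu)=U(\mathfrak n^-)v_\mu$, and only multiples of $v_\mu$ are killed by $\mathfrak n^+$ [J3, II.3]. If also $p>3$, the set of weights of $L(\mu)$ is $\Pi(\mu)$ [Pr].

**(Q2)** Let $\lambda',\kappa$ be dominant, with $\lambda'$ regular and $\lambda'+\kappa$ in the upper closure of the alcove of $\lambda'$. Then $L(\lambda'+\kappa)$ is a direct summand of $L(\kappa)\otimes L(\lambda')$. This is the translation principle [J3, II.7.15].

**(Q3)** Suppose $L(\lambda)\otimes L(\mu)$ is completely reducible and has a summand $L(\nu)$ with $\nu$ regular. Then $\lambda$ and $\mu$ are regular, and
$$\sum_{\beta>0}k_\beta(\nu)\le\sum_{\beta>0}\bigl(k_\beta(\lambda)+k_\beta(\mu)\bigr).$$
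This is [GM, Lemma 3.7 and Corollary 3.6], which rest on [G2], [FP] and [Pa].

**(Q4)** Work in characteristic zero with a Chevalley basis. Let $f^{\mathbf n}$ be the ordinary PBW monomials in the negative root vectors. Let $e^{(\mathbf m)}$ be the divided-power PBW monomials in the positive root vectors. In the Verma module $Z(t)$ write
$$e^{(\mathbf m)}f^{\mathbf n}v_t=S_\zeta(t)_{\mathbf m\mathbf n}\,v_t$$
for monomials of weights $\zeta$ and $-\zeta$. The entries of $S_\zeta(t)$ lie in $\mathbb Z[t]$, the polynomial ring in the coordinates $t_\alpha$ for simple $\alpha$. The determinant formula [Sh], [J2] reads
$$\det S_\zeta(t)=\pm\prod_{\eta>0}\prod_{k\ge1}\bigl((t+\rho)_\eta-k\bigr)^{P(\zeta-k\eta)},$$
where $P$ is Kostant's partition function.

This formula is often stated up to a scalar. With our normalisation the scalar is $\pm1$. This is because the top-degree term of the determinant is the product of the top-degree terms $\prod_\eta t_\eta^{n_\eta}$ of the diagonal entries.

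## 3. Maximal vectors

**Lemma 1.** *Let $\tau$ be dominant and $\zeta\ge0$. The map $U(\mathfrak n^-)[-\zeta]\to L(\tau)$, $y\mapsto yv_\tau$, is injective if and only if no root $\eta>0$ satisfies $a_\eta(\tau)\eta\le\zeta$.*

*Proof.* A vector in $L(\tau)[\tau-\zeta]$ is zero exactly when every $e^{(\mathbf m)}$ of weight $\zeta$ kills it. So the map is injective exactly when $p\nmid\det S_\zeta(\tau)$. Apply (Q4). ∎

**Lemma 2.** *Let $E$ be a $G$-module whose weights are all at most $\varepsilon$. Suppose $L(\sigma)$ embeds in $\nabla(\tau)\otimes E$. Then for every root $\beta>0$ there is a root $\eta>0$ with*
$$a_\eta(\tau)\,\eta\le a_\beta(\sigma)\,\beta+(\tau+\varepsilon-\sigma).$$

*Proof.* Call the right-hand side $\zeta$, and suppose there is no such $\eta$. For $0\le\zeta'\le\zeta$, the map $U(\mathfrak n^-)[-\zeta']\to\nabla(\tau)[\tau-\zeta']$ is injective by Lemma 1. It is bijective because the target has dimension at most $P(\zeta')$.

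The image of $v_\sigma$ therefore has the form $\sum_i y_iv_\tau\otimes b_i$. Here the $b_i$ are independent weight vectors, and each $y_i\ne0$ has weight at least $-(\tau+\varepsilon-\sigma)$.

By Lemma 1, some nonzero $x\in U(\mathfrak n^-)$ of weight $-a_\beta(\sigma)\beta$ kills $v_\sigma$. Choose $i$ such that the weight of $b_i$ is maximal. Applying $x$ and taking the coefficient of $b_i$ gives $xy_iv_\tau=0$. By injectivity, $xy_i=0$. This is impossible in a domain. ∎

For $u\in L(\lambda)\otimes L(\mu)$, write its component in $v_\lambda\otimes L(\mu)$ as $v_\lambda\otimes m$. We call $m$ the *leading term* of $u$. The next lemma is due to Gruber [G1, §3], who states it for the Frobenius kernel.

**Lemma 3.** *Let $\lambda,\mu$ be restricted, and let $u\in L(\lambda)\otimes L(\mu)$ be a maximal vector of weight $\lambda+\gamma$. Then its leading term is nonzero, so $\gamma\in\Pi(\mu)$. If $\gamma\ne\mu$, then $(1\otimes e_\eta)u$ is a maximal vector for some root $\eta>0$.*

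*Proof.* Expand $u$ in a weight basis of $L(\mu)$. A coefficient of maximal weight is $U^+$-fixed, so it is a multiple of $v_\lambda$. This proves the first claim.

If $\gamma\ne\mu$, then some $(1\otimes e_\eta)u$ is nonzero by (Q1). Take $\eta$ maximal with this property. For $g\in U^+$, the difference $\operatorname{Ad}(g)e_\eta-e_\eta$ is a combination of root vectors for roots greater than $\eta$. Hence $g$ fixes $(1\otimes e_\eta)u$. ∎

Call $\gamma\in\Pi(\mu)$ **$\lambda$-free** if
$$q_\eta(\gamma)<a_\eta(\lambda)\quad\text{for all roots }\eta>0.$$
For example, $\mu$ is $\lambda$-free. So is any $\mu-\zeta\in\Pi(\mu)$ for which all coefficients of $\zeta$ are less than $\operatorname{depth}\lambda$.

**Lemma 4.** *Let $\lambda,\mu$ be dominant and let $\gamma\in\Pi(\mu)$ be $\lambda$-free. Then every nonzero vector of $L(\mu)[\gamma]$ is the leading term of a maximal vector in $L(\lambda)\otimes L(\mu)$.*

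The construction is classical in characteristic zero; compare [J1] and [EV]. We need to control its denominators at $p$.

*Proof.* Let $V$ be the simple module of highest weight $\mu$ over $\mathbb Q$, and let $V_{\mathbb Z}$ be its Weyl lattice. Fix $m\in V_{\mathbb Z}[\gamma]$.

Over $\mathbb Q(t)$, the Verma module is isomorphic to the dual Verma module. So $Z(t)\otimes V$ has a unique singular vector
$$u(t)=\sum_{\mathbf n}f^{\mathbf n}v_t\otimes m_{\mathbf n}(t)$$
with leading term $m$. It is determined by the equations
$$\sum_{\mathbf n}S_\zeta(t)_{\mathbf m\mathbf n}\,m_{\mathbf n}(t)=\iota(e^{(\mathbf m)})\,m\in V_{\mathbb Z},$$
where $\iota$ is the antipode. By (Q4), the coordinates of $m_{\mathbf n}(t)$ in a basis of $V_{\mathbb Z}$ lie in the ring obtained from $\mathbb Z[t]$ by inverting the polynomials $\ell_{\eta,k}=(t+\rho)_\eta-k$. These are pairwise non-associate primes of $\mathbb Z[t]$.

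Suppose $u(t)$ has a pole of order $j\ge1$ along $\ell_{\eta,k}=0$. Evaluate $\ell_{\eta,k}^{\,j}u(t)$ at a very general complex point of this hyperplane. The result is a nonzero singular vector of weight $t+\gamma$ with leading term zero.

One of its coefficients of maximal weight in $Z(t)$ is a singular vector of weight less than $t$. By linkage, at a very general point this weight must be $t-k\eta$. Hence $\gamma+k\eta\in\Pi(\mu)$. Freeness gives $1\le k<a_\eta(\lambda)$, so $p\nmid\ell_{\eta,k}(\lambda)$.

By unique factorisation, $u(\lambda)$ is defined and has coordinates in $\mathbb Z_{(p)}$. Its image in the tensor product of the two Weyl lattices over $\mathbb Z_{(p)}$ is killed by all positive divided powers. Reduce modulo $p$ and project to $L(\lambda)\otimes L(\mu)$. This gives a $U^+$-fixed vector whose leading term is the image of $m$. Such images span $L(\mu)[\gamma]$. ∎

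## 4. Root strings

**Lemma 5.** *Let $\mu$ be dominant, and let $c$ be the minimum of $\mu_\alpha$ over the simple roots $\alpha$.*

*(a) If $\gamma\in\Pi(\mu)$ and $q_\xi(\gamma)=0$ for a root $\xi$, then $\gamma_\xi\ge c$.*

*(b) Let $\beta>0$ be a root and $t\ge0$. Let $\gamma\in\Pi(\mu)$ be maximal subject to $\gamma_\beta>t$. Suppose $\eta>0$ is a root with $q=q_\eta(\gamma)\ge1$. Then $m=-\eta_\beta$ and $m'=-\beta_\eta$ are positive, and*
$$(q-1)m\le2t .$$
*If $mm'\le2$, then moreover $(q-1)m\le t-c$.*

*Proof.* (a) We have $\Pi(\mu)=\Pi(\mu-c\rho)+\Pi(c\rho)$. By Weyl's character formula,
$$\Pi(c\rho)=\Bigl\{c\rho-\sum_{\eta>0}n_\eta\eta:0\le n_\eta\le c\Bigr\}.$$
So every root string in $\Pi(\mu)$ has at least $c+1$ elements. This gives (a).

(b) Maximality gives $(\gamma+\eta)_\beta\le t<\gamma_\beta$, so $m>0$. Put $\gamma'=\gamma+q\eta$. Then
$$\gamma'_\beta\le t-(q-1)m.$$
If $\gamma'_\beta<-t$, then $s_\beta\gamma'$ contradicts the maximality of $\gamma$. This gives the first bound.

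Suppose $mm'\le2$ and $\gamma'_\beta<c$. By (a), $\gamma'+\beta\in\Pi(\mu)$. Since $\gamma'$ is the top of an $\eta$-string containing $\gamma$, we have $(\gamma'+\beta)_\eta\ge q-m'$. Therefore
$$\gamma+\beta+\min(q,m')\,\eta\in\Pi(\mu).$$
This weight is greater than $\gamma$, and its $\beta$-coordinate is at least $\gamma_\beta+2-mm'\ge\gamma_\beta$. This contradicts maximality. Hence $\gamma'_\beta\ge c$, which gives the second bound. ∎

The case $mm'=3$ occurs only when $\beta$ and $\eta$ are the two simple roots of $G_2$.

## 5. Confinement to one alcove

In this section $\lambda$ and $\mu\ne0$ are restricted, $\lambda$ is deep, and $X=L(\lambda)\otimes L(\mu)$ is completely reducible. In particular $p>16h$. Put
$$\kappa=12\rho,\qquad \lambda'=\lambda-\kappa .$$
For every root $\beta>0$ we have

$$k_\beta(\lambda')=k_\beta(\lambda),\qquad 4h<a_\beta(\lambda')<p,\qquad a_\beta(\kappa)=13\rho_\beta\ge13.\tag{2}$$

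Thus $\lambda'$ is restricted and regular.

**Proposition 6.** *Let $\nu$ be the weight of a maximal vector in $L(\lambda')\otimes L(\mu)$. Then $L(\nu+\kappa)$ is a summand of $X$, and $k_\beta(\nu+\kappa)=k_\beta(\lambda+\mu)$ for all $\beta>0$.*

*Proof.* The maximal vector and (Q2) give homomorphisms
$$\Delta(\kappa)\otimes\Delta(\nu)\longrightarrow L(\kappa)\otimes L(\lambda')\otimes L(\mu)\longrightarrow X.$$
The image of $v_\kappa\otimes v_\nu$ has nonzero leading term, by Lemma 3. So the image of the composite is completely reducible with highest weight $\nu+\kappa$. It therefore has $L(\nu+\kappa)$ as a summand.

Contravariant duality now embeds $L(\nu+\kappa)$ in $\nabla(\kappa)\otimes\nabla(\nu)$. By Lemma 2 and (2), for each $\beta>0$ there is $\eta>0$ with $13\eta\le a_\beta(\nu+\kappa)\beta$. Hence $a_\beta(\nu+\kappa)\ge3$, and $a_\beta(\nu+\kappa)\ge5$ in type $G_2$. In all types,
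$$a_\beta(\nu+\kappa)>|\xi_\beta|\quad\text{for every root }\xi .$$

Consequently, if two weights $\nu,\nu'$ of maximal vectors differ by a root, then $k_\beta(\nu+\kappa)=k_\beta(\nu'+\kappa)$. By Lemma 3, a sequence of such steps joins every $\nu$ to $\lambda'+\mu$. ∎

**Proposition 7.** *The weights $\lambda$ and $\mu$ are regular, and $k_\beta(\lambda+\mu)=k_\beta(\lambda)+k_\beta(\mu)$ for all $\beta>0$.*

*Proof.* Let $D$ be the alcove of $\lambda+\mu$. Combining (Q1), Lemma 4 and Proposition 6 gives the following statement.

> (∗) If $\gamma\in\Pi(\mu)$ is $\lambda'$-free, then $L(\lambda+\gamma)$ is a summand of $X$, and $\lambda+\gamma$ lies in the upper closure of $D$.

We find such a $\gamma$ with $\lambda+\gamma$ in the open alcove $D$. Let $J$ be the set of upper walls of $D$ that contain $\lambda+\mu$.

Let $\beta\in J$. If $\delta$ is a root with $\mu_\delta>0$, then $\mu-\delta$ is a $\lambda'$-free weight, so (∗) gives $\delta_\beta\ge0$. Thus no root is positive on $\mu$ and negative on $\beta$. Hence $\mu$ and $\beta$ lie in a common closed Weyl chamber, and $\mu_\beta$ is the value of $\mu$ on a dominant coroot. By (1),
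$$\mu_\xi\le2\mu_\beta\quad\text{for all roots }\xi .$$
In particular $\mu_\beta>0$. Taking $\delta\in J$ and using (A1), we see that the roots in $J$ are pairwise orthogonal. There are two cases.

*Case 1: $\mu_\beta=1$ for some $\beta\in J$.* Then every root string in $\Pi(\mu)$ has at most three elements, so every weight is $\lambda'$-free. Take $\gamma$ to be the lowest weight. For every $\xi>0$ we have $\gamma_\xi\le0\le\mu_\xi$, and $\gamma_\xi<\mu_\xi$ if $\xi\in J$. So $\lambda+\gamma$ lies on no upper wall of $D$.

*Case 2: $\mu_\beta\ge2$ for all $\beta\in J$.* Put $\zeta=\sum_{\beta\in J}\beta$, which may be zero. By orthogonality, $\mu-\zeta$ and $\mu-2\zeta$ lie in $\Pi(\mu)$. Both are $\lambda'$-free, because the coefficients of $2\zeta$ are at most $2rn\le4h$. Take $\gamma=\mu-\zeta$. Then $\lambda+\gamma$ is not on a wall $\beta\in J$, since $\zeta_\beta=2$. It is on no other upper wall, since it is the midpoint of $\lambda+\mu$ and $\lambda+\mu-2\zeta\in\overline D$.

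So $X$ has a summand with regular highest weight in $D$. By (Q3), $\lambda$ and $\mu$ are regular and
$$\sum_{\beta>0}k_\beta(\lambda+\mu)\le\sum_{\beta>0}\bigl(k_\beta(\lambda)+k_\beta(\mu)\bigr).$$
On the other hand, $a_\beta(\lambda)+a_\beta(\mu)-\rho_\beta>0$. This gives $k_\beta(\lambda+\mu)\ge k_\beta(\lambda)+k_\beta(\mu)$ for each $\beta$. Hence equality holds for each $\beta$. ∎

## 6. One weight lies in the bottom alcove

The following statement is purely combinatorial.

**Proposition 8.** *Let $\lambda,\mu$ be restricted and let $e\in\mathbb Z$. Assume the following for all roots $\xi>0$.*

1. *$\lambda_\xi\ge pk_\xi(\lambda)+e$ and $\mu_\xi\ge pk_\xi(\mu)-e$.*
2. *If $k_\xi(\mu)=0$, then $\gamma_\xi\le d_\xi(\lambda)-3$ for every $\lambda$-free $\gamma\in\Pi(\mu)$.*
3. *If $k_\xi(\lambda)=0$, then $\gamma_\xi\le d_\xi(\mu)-3$ for every $\mu$-free $\gamma\in\Pi(\lambda)$.*

*Then all $k_\xi(\lambda)$ vanish or all $k_\xi(\mu)$ vanish.*

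*Proof.* Put $Y=\{\xi>0:k_\xi(\mu)>0\}$ and $Y'=\{\xi>0:k_\xi(\lambda)>0\}$. Neither set contains a simple root. We may assume $Y\cup Y'\ne\emptyset$. By hypothesis 1,

$$\mu_\xi\ge p-e\quad\text{for }\xi\in Y.\tag{3}$$

**Step 1: choice of a root.** Taking maxima over positive roots, put
$$A=\max_{\xi\notin Y}a_\xi(\lambda),\qquad B=\max_{\xi\notin Y'}a_\xi(\mu).$$
The hypotheses are invariant under $(\lambda,\mu,e)\mapsto(\mu,\lambda,-e)$. So we may assume $A\ge B+e$. We will show that $Y=\emptyset$.

Choose a positive root $\beta\notin Y$ with $a_\beta(\lambda)=A$, and put $d=d_\beta(\lambda)=p-A$. Then

$$2d<p-e,\qquad d+\mu_\alpha<p-e\quad\text{for every simple }\alpha.\tag{4}$$

The second inequality holds because $\mu_\alpha<B\le A-e$.

For the first, take $\xi\in Y\cup Y'$ with $\xi^\vee$ of minimal height. Then $\xi^\vee=\xi_1^\vee+\xi_2^\vee$ for positive roots $\xi_1,\xi_2\notin Y\cup Y'$. If $\xi\in Y'$, then $2A\ge(\lambda+\rho)_\xi>p+e$. If $\xi\in Y$, then $2B\ge(\mu+\rho)_\xi>p-e$, so again $2A>p+e$. This proves (4).

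**Step 2: a path from $\mu$.** We use the parametric edge path familiar from linear programming. Choose a generic strictly dominant real coweight $\pi$, and follow the ray $\pi+s\beta^\vee$ for $s\ge0$.

The ray crosses one root hyperplane at a time. Let $\delta_1,\dots,\delta_b$ be the corresponding positive roots, in order. They are exactly the $\delta>0$ with $\delta_\beta<0$. Let $y_0=1,y_1,\dots,y_b\in W$ index the successive chambers. For each $l\ge1$ there is a simple root $\alpha$ with
$$\delta_l=y_{l-1}\alpha,\qquad y_l\mu=y_{l-1}\mu-\mu_\alpha\delta_l .$$

The *$l$-th segment* consists of the weights $\gamma=y_{l-1}\mu-k\delta_l$ with $1\le k\le\mu_\alpha$. It may be empty. The path consists of $\mu$ followed by the successive segments. At each step the $\beta$-coordinate increases by $1$, $2$ or $3$.

Let $\gamma$ be on the $l$-th segment. It maximises the functional $\pi+s\beta^\vee$ on $\Pi(\mu)$, where $s>0$ is the time of the $l$-th crossing. This has two consequences.

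- If $\eta>0$ and $q_\eta(\gamma)>0$, then the functional is nonpositive on $\eta$. So $\eta\in\{\delta_1,\dots,\delta_l\}$.
- If $\gamma'\in\Pi(\mu)$ and $\gamma'>\gamma$, then $\gamma'_\beta<\gamma_\beta$. So Lemma 5(b) applies to $\gamma$ with $t=\gamma_\beta-1\ge0$.

**Step 3: induction along the path.** We prove the following for $l=0,\dots,b$.

- (i) $a_{\delta_i}(\lambda)>d$ for $1\le i\le l$.
- (ii) Every point $\gamma$ of the path up to $y_l\mu$ is $\lambda$-free, satisfies $\gamma_\beta\le d-3$, and has $q_\eta(\gamma)\le2d$ for all $\eta>0$.
- (iii) $y_lY=Y$.

For $l=0$, apply hypothesis 2 to $\gamma=\mu$. Now let $l\ge1$ and assume the statements for $l-1$. Write $y=y_{l-1}$ and $\delta=\delta_l=y\alpha$.

*Proof of (i).* Since $\delta_\beta<0$, the sum $\beta^\vee+\delta^\vee$ is a positive coroot $\xi^\vee$. By induction and (4),
$$(y\mu)_\xi=(y\mu)_\beta+\mu_\alpha<p-e.$$
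So $y^{-1}\xi\notin Y$ by (3), and hence $\xi\notin yY=Y$. If $a_\delta(\lambda)\le d$, then $a_\xi(\lambda)=A+a_\delta(\lambda)>A$. This contradicts the definition of $A$.

*Proof of (ii).* We go along the $l$-th segment one point at a time. Let $\gamma=y\mu-k\delta$. The preceding point has $\beta$-coordinate at most $d-3$, so $\gamma_\beta\le d$. Suppose $q_\eta(\gamma)>0$, so that $\eta=\delta_i$ with $i\le l$. There are three cases.

- If $\eta=\delta$, then $q_\eta(\gamma)=k\le\gamma_\beta\le d<a_\eta(\lambda)$.

- If $\eta\ne\delta$ and $\beta_\eta\ne-3$, then Lemma 5(b) gives $q_\eta(\gamma)\le t+1\le d<a_\eta(\lambda)$.

- If $\eta\ne\delta$ and $\beta_\eta=-3$, then $\beta$ and $\eta$ are the long and short simple roots of $G_2$. Here $\eta=\delta_1$ and $l\ge2$. Lemma 5(b) gives $q_\eta(\gamma)\le2d-1$. By induction, $\mu_\beta+\mu_\eta=(y_1\mu)_\beta\le d$. So the coroot $\xi^\vee=\eta^\vee+2\beta^\vee$ has $\mu_\xi\le2d$, and $\xi\notin Y$ by (3) and (4). If $d<a_\eta(\lambda)\le2d$, then $a_\xi(\lambda)=A+a_\eta(\lambda)-d>A$, which is impossible. Hence $a_\eta(\lambda)>2d>q_\eta(\gamma)$.

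Thus $\gamma$ is $\lambda$-free and all $q_\eta(\gamma)\le2d$. Hypothesis 2 now gives $\gamma_\beta\le d-3$.

*Proof of (iii).* Let $\xi\in Y$ and $\xi'=y_l\xi$. By (3) and (4),
$$(y_l\mu)_{\xi'}=\mu_\xi\ge p-e>2d.$$
If $\xi'<0$, then $q_{-\xi'}(y_l\mu)>2d$, contrary to (ii). If $\xi'>0$ and $\xi'\notin Y$, then hypotheses 2 and 1 give
$$(y_l\mu)_{\xi'}<p-a_{\xi'}(\lambda)<p-e,$$
which is also a contradiction. So $y_lY\subseteq Y$, and equality follows because $Y$ is finite.

**Step 4: conclusion.** The coroot $\beta^\vee$ lies in the closure of the last chamber, so $y_b^{-1}\beta^\vee$ is dominant. By (ii), the value of $\mu$ on this coroot is less than $d$. By (1) and (4), $\mu_\xi<2d<p-e$ for every root $\xi$. Hence $Y=\emptyset$ by (3). ∎

## 7. Proof of Theorem A

Sufficiency is [GM, Theorem 2.14]. For necessity, let $X=L(\lambda)\otimes L(\mu)$ be completely reducible, with $\lambda$ deep. The zero weight is always reflection small, so assume $\mu\ne0$.

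**Reduction to the bottom alcove.** We apply Proposition 8 to the pair $(\lambda',\mu)$ of §5, with $e=h$. Hypothesis 1 follows from (2) and $\rho_\xi\le h-1$.

By Propositions 6 and 7, the weight $\nu$ of any maximal vector in $L(\lambda')\otimes L(\mu)$ satisfies
$$(\nu+\rho)_\xi\le p\bigl(k_\xi(\lambda')+k_\xi(\mu)+1\bigr)-12\quad\text{for all }\xi>0 .$$
By Lemma 4 and (Q1), this applies to $\nu=\lambda'+\gamma$ for every $\lambda'$-free $\gamma\in\Pi(\mu)$. It also applies to $\nu=\mu+\gamma$ for every $\mu$-free $\gamma\in\Pi(\lambda')$. These inequalities give hypotheses 2 and 3.

Hence one of $\lambda,\mu$ has all $k_\xi$ equal to zero. Rename the weights so that it is $\mu$. The deep weight may now be either one. Let $C$ be the alcove of $\lambda$. By Proposition 7, $\lambda$ is regular and $\lambda+\mu$ lies in the upper closure of $C$. Let $c$ be the minimum of $\mu_\alpha$ over the simple roots. Since one weight is deep,

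$$\operatorname{depth}\lambda+c\ge16h+1.\tag{5}$$

**A maximal counterexample.** Suppose $\mu$ is not reflection small with respect to $\lambda$. As in Gruber's proof of restrictedness [G1, §3], we take a maximal offending weight.

Choose $\gamma\in\Pi(\mu)$ maximal such that $\gamma_\beta>d_\beta(\lambda)$ for some upper wall $\beta$ of $C$. Fix such a $\beta$, and put $d=d_\beta(\lambda)\ge1$. Note that $\gamma\ne\mu$.

We claim that $\gamma$ is $\lambda$-free. Let $\eta>0$ have $q=q_\eta(\gamma)\ge1$. Apply Lemma 5(b) with $t=d$, and keep its notation $m,m'$. By (A3),
$$a_\eta(\lambda)\ge m'd+\operatorname{depth}\lambda .$$

- If $mm'\le2$, then $q\le d+1-c<a_\eta(\lambda)$, by (5).
- If $m=3$, then $q\le 2d/3+1<d+1\le a_\eta(\lambda)$.
- If $m'=3$, then $q\le2d+1\le3d<a_\eta(\lambda)$.

This proves the claim.

By Lemma 4, $X$ has a maximal vector $u$ of weight $\sigma=\lambda+\gamma$. It generates a copy of $L(\sigma)$. By Lemma 3, there is a root $\eta>0$ such that $(1\otimes e_\eta)u$ is a maximal vector. Its weight is $\tau=\sigma+\eta$, and $\gamma+\eta\in\Pi(\mu)$.

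Let $\mathfrak g=\operatorname{Lie}G$. The map
$$\mathfrak g\otimes L(\sigma)\to X,\qquad x\otimes v\mapsto(1\otimes x)v,$$
is $G$-equivariant. Its image is completely reducible and contains a maximal vector of weight $\tau$. So $L(\tau)$ is a quotient of $\mathfrak g\otimes L(\sigma)$. By adjunction,

$$L(\sigma)\hookrightarrow\nabla(\tau)\otimes\mathfrak g^* .\tag{6}$$

**The contradiction.** By maximality of $\gamma$, the weight $\tau$ is on or below every upper wall of $C$. In particular,
$$a_\beta(\sigma)=\gamma_\beta-d\le3.$$

Let $\alpha$ be a lower wall of $C$. By (A1) and Lemma 5(b), $q_\alpha(\gamma)=0$. So $\gamma_\alpha\ge c$ by Lemma 5(a). By (5), the wall function of $\alpha$ takes at $\tau$ the value
$$a_\alpha(\lambda)+\gamma_\alpha+\eta_\alpha\ge16h-2 .$$
Thus $\tau\in\overline C$, and $\operatorname{depth}\tau\ge16h-2$ by (A2).

Apply Lemma 2 to (6). It gives a root $\xi>0$ with
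$$(16h-2)\,\xi\le3\beta+\eta+\theta\le5\theta .$$
This is impossible, because every coefficient of $\theta$ is less than $h$. So $\mu$ is reflection small with respect to $\lambda$. ∎

## 8. Multiplicity freeness and density

### Proof of Theorem B

Consider the pairs $(\mathbf n,\mathbf n')$ of distinct vectors in $\mathbb Z_{\ge0}^{\Phi^+}$ with
$$\sum_\eta n_\eta\eta=\sum_\eta n'_\eta\eta .$$
Call this common sum the *degree* of the pair. By Dickson's lemma, only finitely many such pairs are minimal in the componentwise order. They can be found from a Hilbert basis of the solutions of this linear system. Choose $N(\Phi)\ge16h$ at least as large as every coefficient of their degrees.

Suppose $L(\mu)$ has a weight space of dimension at least two. We claim that it has one at a weight $\mu-\zeta$ with all coefficients of $\zeta$ at most $N(\Phi)$.

By (Q1), the associated graded module of $L(\mu)$ for the PBW filtration is a quotient of the symmetric algebra $S(\mathfrak n^-)$ by a weight-graded ideal. The standard monomials for a term order give a weight basis that is closed under division. Two distinct standard monomials have the same weight. Passing to divisors, we may assume that their exponents form a minimal pair. This proves the claim.

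Now let $\operatorname{depth}\lambda>N(\Phi)$, and suppose $X=L(\lambda)\otimes L(\mu)$ is multiplicity free. Then $X$ is completely reducible by [G1, Lemma 4.12], so Theorem A gives reflection smallness. If $L(\mu)$ had a weight space of dimension at least two, the weight $\mu-\zeta$ above would be $\lambda$-free. Lemma 4 would then give two independent maximal vectors of the same weight in $X$, which is impossible.

Conversely, reflection smallness makes $X$ completely reducible. The multiplicity of $L(\lambda+\gamma)$ in $X$ is then the dimension of the space of $U^+$-fixed vectors of that weight. By Lemma 3, this is at most $\dim L(\mu)[\gamma]\le1$. ∎

### Proof of Corollary C

Each $a_\beta$ is equidistributed on the restricted weights. So at most a proportion $16h|\Phi^+|/p$ of these weights fail to be deep. By Theorem A, it suffices to count the pairs in which one weight is reflection small with respect to the other.

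Rescale by $1/p$, and give the restricted box volume one. Up to an error $O(1/p)$, the required proportion is the volume $c_\Phi$ of a fixed finite union of polytopes. This union contains all sufficiently small pairs, so $c_\Phi>0$.

Let $\Phi$ be simply laced, and fix a restricted alcove $C$. Its rescaled wall functions $\psi$ satisfy $\sum_\psi n_\psi\psi=1$, where the $n_\psi$ are the affine Dynkin marks. Put $u=u(C)$.

For $\mu_\theta=s$, reflection smallness requires $\psi(\lambda)\ge s$ for every upper wall. These $\lambda\in C$ fill a volume $(1-us)^r/M$ when $s\le1/u$. The dominant $\mu$ with $\mu_\theta\le s$ fill a volume $s^r/M$. So $C$ contributes
$$\frac1{M^2}\int_0^{1/u}(1-us)^r\,r s^{r-1}\,ds=\frac{u^{-r}}{M^2\binom{2r}{r}} .$$

Sum over $C$, and double the result to allow the two weights to be exchanged. Up to measure zero, the two conditions overlap only when both weights lie in the bottom alcove. There they coincide and $u=1$. Subtracting that contribution once gives the formula. ∎
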